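# The Optimal Number of Errors in Byzantine Distributed Function Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decoder collects $n$ i.i.d. observations from each of $k$ users, some of whom may lie. With probability $1-\epsilon$, it must either name a malicious user or estimate a function of the sources. Anilkumar, Sangwan, Narayanan and Prabhakaran characterized the functions for which $o(n)$ symbol errors are achievable. We determine the optimal number of errors for every such function. As $\epsilon\to0$ subexponentially, it is either zero or
$$(\kappa+o(1))\,n^{2^{-r}}\big(\log(1/\epsilon)\big)^{1-2^{-r}},$$
where $r\in\{1,2,\dots,\infty\}$ and $\kappa$ are single-letter quantities. Every value of $r$ occurs with at most two users. For randomized decoders and arbitrary functions, we also find the exact trade-off between distortion and error exponent. The results hold for every adversary structure and allow the adversary side-information.

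## I. Introduction

When the users of a distributed source coding system may lie, the correlation between their observations becomes a means of checking their reports. Anilkumar, Sangwan, Narayanan and Prabhakaran [1] asked which functions of the sources can be certified in this way. Their decoder receives $n$ symbols from each user, and must either estimate a function $f$ symbol by symbol or name a user controlled by the adversary. They proved that the number of wrong symbols can be kept to $o(n)$ exactly when $f$ satisfies a single-letter condition called *viability*.

This leaves open how many symbols are wrong. The proof in [1] uses compactness and gives no rate. It does not say when recovery can be exact, or how well a non-viable function can be estimated.

One might expect about $\sqrt n$ errors, since that many alterations can hide in the fluctuations of the source. This is only one of infinitely many possibilities. An alteration may produce a visibly inconsistent report for which the decoder cannot assign blame. If there are $\sqrt n$ such reports, their own fluctuations can hide $n^{1/4}$ further alterations, and so on.

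We show that viability is the first of a sequence of conditions, each decided by linear programming. The index $r$ of the first condition to fail is the *depth* of the function, and the theorem of [1] is the distinction between $r=0$ and $r\ge1$. Our results are as follows.

- Theorem 1 gives the optimal number of errors at every depth, with its leading constant.
- Theorem 2 gives one single-letter formula that is asymptotically exact however fast the error probability vanishes. It yields the distortion–exponent trade-off and characterizes exact recovery.
- Theorem 3 gives the order of the number of errors at every fixed error probability, apart from finitely many thresholds.

*Related works.* The model, and the decoding principle of listing all adversary sets that can explain the reports, come from [1]. That work builds on [2], [3] and is reviewed in the survey [4]. We know of no sharper result for this model. Kosut and Tong [5] allow adversarial side-information in a source coding problem where only the honest users' sources must be recovered. Graves and Wong [6] study when symbol manipulation by a single relay is detectable.

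Several of our tools come from elsewhere. Reducing a minimax rate to a modulus of continuity in Hellinger distance is an idea of Donoho and Liu [7]. Our repeated use of Hoffman's error bound [8] parallels the way exponents $2^{-r}$ arise in Sturm's error bounds for linear matrix inequalities [9]. We also use the change-of-measure method for error exponents [10], a weak form of Agrawal's concentration inequality [11], and a derandomization in the spirit of Ahlswede [12].

## II. Notation

We write $[k]=\{1,\dots,k\}$ and $x_A=(x_i)_{i\in A}$. Logarithms are natural and $2^{-\infty}=0$. The letters $c,C$ denote positive constants that depend only on the model and may change from line to line. For a sequence $u^n$, the number of occurrences of $u$ is $M(u)$.

Let $\varphi(x,y)=x\log(x/y)-x+y$, so that $D(Q\|Q')=\sum_u\varphi(Q(u),Q'(u))$. We use the elementary bounds
$$\max\Big\{(\sqrt x-\sqrt y)^2,\ \frac{(x-y)^2}{2\max(x,y)}\Big\}\le\varphi(x,y)\le\frac{(x-y)^2}{y},\tag{1}$$
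and the fact that $\varphi(x,y)=(1+o(1))(x-y)^2/(2y)$ as $x/y\to1$. By (1) and data processing, every event $F$ satisfies
$$\big|\sqrt{Q(F)}-\sqrt{Q'(F)}\big|\le\sqrt{D(Q\|Q')}.\tag{2}$$

For $0<\theta\le1$, put $\theta_j=\theta^{1-2^{-j}}$. Thus $\theta_0=1$, $\theta_{j+1}^2=\theta\,\theta_j$ and $\theta_\infty=\theta$.

## III. Problem Statement

Let $\omega_1,\dots,\omega_n$ be i.i.d. with a known p.m.f. $P$ of full support on a finite set $\Omega$. The users' observations $X_1,\dots,X_k$, the decoder's side-information $Y$ and the target $Z$ are functions of $\omega$ with finite alphabets. Their joint distribution may therefore have any support.

An adversary structure $\mathbb A$ is a family of subsets of $[k]$ containing $\varnothing$. We put $s=\max_{A\in\mathbb A}|A|$. An adversary controlling $A\in\mathbb A$ observes a function $S_A$ of $\omega$ that determines $X_A$. The range of $S_A$ is $\mathcal S_A$. The model of [1] is the case $S_A=X_A$, $Z=f(X_{[k]},Y)$.

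An *attack* consists of a set $A\in\mathbb A$ and an arbitrary randomized map from $S_A^n$ to reports $B^n\in\mathcal X_A^n$. Let $H_A=(X_{A^c},Y)$ be the unaltered part of the data. The decoder sees the *view* $U^n$, where
$$U_t=\langle B_t,H_{A,t}\rangle\in\mathcal U:=\mathcal X_{[k]}\times\mathcal Y$$
and $\langle\cdot\rangle$ puts the coordinates in their natural order.

The decoder outputs a user or an estimate $\hat Z^n$. It *fails with budget $m$* if it names a user outside $A$, or outputs an estimate that differs from $Z^n$ in more than $m$ places.

Let $N(n,\epsilon)$ be the least $m\ge0$ for which some deterministic decoder fails with probability at most $\epsilon$ under every attack. Let $\tilde N(n,\epsilon)\le N(n,\epsilon)$ be the same quantity for decoders with private randomness. Throughout,
$$L=\log(1/\epsilon).$$

As in [1], a non-empty family $\mathcal I\subseteq\mathbb A$ is *non-intersecting* if no user belongs to all its members.

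## IV. The $(k=2,s=1)$ case

We first describe the argument informally for two users, at most one of whom is malicious. The proofs do not depend on this section.

Suppose user 1 attacks through a memoryless channel $W_1$, or user 2 through $W_2$. Let $\mu_1,\mu_2$ be the resulting laws of one view letter. The decoder cannot reliably tell these attacks apart if
$$\sum_u\frac{(\mu_1(u)-\mu_2(u))^2}{\mu_1(u)+\mu_2(u)}\lesssim\theta:=\frac Ln .$$

For the converse, start with the pairs for which $\mu_1=\mu_2$. These are the pairs considered in [1]. Let $\mathcal U_0$ be the set of letters they produce. These letters can have constant probability, so they tolerate a discrepancy of order $\theta^{1/2}$.

We may therefore mix in, with weight $\theta^{1/2}$, any pair whose laws agree outside $\mathcal U_0$. This may produce new letters, of probability about $\theta^{1/2}$. They tolerate a discrepancy of order $\theta^{3/4}$, which admits further pairs.

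Suppose stage $r$ is the first at which some view letter is compatible with two values of $Z$. Then the decoder is forced to make about $n\theta_r$ errors.

For achievability, we show that every pair of nearly indistinguishable attacks lies within $O(\theta_{j+1})$ of the pairs admitted at stage $j$. Attacks with memory are reduced to this case through their joint types.

## V. Main Result

For a channel $W$ from $\mathcal S_A$ to $\mathcal X_A$, the law of $(U,Z)$ under the memoryless attack $(A,W)$ is
$$\mu_A^W(u,z)=\sum_{\omega,b}P(\omega)\,W(b|S_A(\omega))\,\mathbb 1\{\langle b,H_A(\omega)\rangle=u,\ Z(\omega)=z\}.\tag{3}$$
We write $\mu_A^W(u)$ for its $U$-marginal. For a p.m.f. $Q$ on $\mathcal U$, the divergence $D(Q\|\mu^W_A)$ refers to this marginal.

Fix a non-intersecting family $\mathcal I$. Let $\mathcal W$ be the polytope of tuples of channels $w=(W_A)_{A\in\mathcal I}$, and write $\mu_A^w=\mu_A^{W_A}$. Call $w$ *balanced at $u$* if $\mu_A^w(u)$ is the same for all $A\in\mathcal I$.

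**Definition 1 (depth).** Put $\mathcal U_{-1}=\varnothing$. For $j\ge0$, let
$$\begin{aligned}
\mathcal W_j&=\{w\in\mathcal W: w\text{ is balanced at every }u\notin\mathcal U_{j-1}\},\\
\mathcal R_{A,j}&=\{(u,z):\mu_A^w(u,z)>0\text{ for some }w\in\mathcal W_j\},\\
\mathcal U_j&=\{u:(u,z)\in\mathcal R_{A,j}\text{ for some }A\in\mathcal I\text{ and some }z\}.
\end{aligned}$$
There is a *conflict at level $j$* if $\bigcup_{A\in\mathcal I}\mathcal R_{A,j}$ contains pairs $(u,z)$ and $(u,z')$ with $z\ne z'$. Let $r(\mathcal I)$ be the first such level, or $\infty$ if there is none. The *depth* $r$ of $Z$ is the minimum of $r(\mathcal I)$ over non-intersecting families.

By induction these sets increase with $j$, and they are constant for $j\ge|\mathcal U|$. The index $\infty$ denotes their final values. Each membership test for $\mathcal R_{A,j}$ is a linear program.

**Definition 2.** A set $A$ *can produce* $(u,z)$ if $u=\langle b,H_A(\omega)\rangle$ and $z=Z(\omega)$ for some $b,\omega$. The target is *letterwise decodable* if, for every $u$ that can be produced, either the sets that can produce it share a user, or only one $z$ can be produced with it.

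**Theorem 1.** If $Z$ is letterwise decodable, then $N(n,0)=0$ for all $n$. Otherwise, let $r$ be its depth. There is a constant $\kappa\in(0,\infty)$ such that, whenever $L\to\infty$ and $L/n\to0$,
$$\tilde N(n,\epsilon)=(\kappa+o(1))\,n^{2^{-r}}L^{1-2^{-r}}.$$
If $r\ge1$, the same formula holds for $N(n,\epsilon)$.

The constant $\kappa$ is given in Section VIII.

*Remark 1.* In the model of [1], $f$ is viable if and only if $r\ge1$ (Appendix B). Theorem 1 therefore covers every robustly recoverable function with the deterministic decoders of [1], under no further hypothesis.

We derive Theorem 1 from a formula that does not need $L/n\to0$. For a channel $V$ from $\mathcal U$ to $\mathcal Z$, put
$$PWV(\omega,b,\hat z)=P(\omega)\,W(b|S_A(\omega))\,V(\hat z|\langle b,H_A(\omega)\rangle).$$
For a p.m.f. $Q$ on $\mathcal U$, let
$$\mathbb A(Q,\theta)=\{A\in\mathbb A: D(Q\|\mu_A^W)\le\theta\text{ for some }W\}.$$
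Let $\mathcal J(Q,V,\theta)$ be the set of pairs $(A,J)$ such that $J$ is a law of $(\omega,B,\hat Z)$ on $\Omega\times\mathcal X_A\times\mathcal Z$, the pair $(U,\hat Z)$ has law $QV$ under $J$, and $\min_WD(J\|PWV)\le\theta$. Define
$$\Delta(\theta)=\sup_{\substack{Q:\ \mathbb A(Q,\theta)\\ \text{non-intersecting}}}\ \inf_V\ \max_{(A,J)\in\mathcal J(Q,V,\theta)}J(\hat Z\ne Z).\tag{4}$$

**Theorem 2.** Suppose $Z$ is not letterwise decodable. Put $\ell=\min(n,L)$ and $\rho=\sqrt{(\log\ell)/\ell}$. The following hold uniformly in $n$ and $\epsilon$ as $\ell\to\infty$.

(a) $\tilde N(n,\epsilon)=(1+O(\rho))\,n\Delta(L/n)$, and $n\Delta(L/n)\ge c\ell$.

(b) $N(n,\epsilon)\le(2+O(\rho))\,n\Delta(L/n)$.

(c) The formula in (a) also holds for $N$ when $L\le cn$, provided that for every $A\in\mathbb A$,
$$H_A\text{ is a function of }S_A\ \Longrightarrow\ Z\text{ is a function of }H_A.\tag{5}$$
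Condition (5) always holds if $r\ge1$.

*Remark 2.* For every $\theta>0$, part (a) shows that $\Delta(\theta)$ is the optimal asymptotic distortion of randomized decoders at error probability $e^{-n\theta}$. It also shows that exact recovery of $Z^n$ with vanishing error probability is possible only for letterwise decodable targets, for which it is possible with zero error.

For fixed $\epsilon$, the order of $\tilde N$ is determined by finite games. In the game $(\mathcal I,j)$, the decoder chooses a user or a function $g:\mathcal U\to\mathcal Z$, and the adversary chooses $A\in\mathcal I$. The decoder loses if it chose a user outside $A$, or a function whose graph does not contain $\mathcal R_{A,j}$.

Let $\epsilon_j$ be the minimax losing probability in mixed strategies, maximized over non-intersecting $\mathcal I$. The sequence $\epsilon_j$ is non-decreasing and eventually equal to $\epsilon_\infty$.

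**Theorem 3.** Fix $\epsilon\in(0,1)$ and an integer $j\ge0$, and let $n\to\infty$.

(a) If $\epsilon<\epsilon_j$, then $\liminf\tilde N(n,\epsilon)/n^{2^{-j}}>0$.

(b) If $\epsilon>\epsilon_j$, then $\tilde N(n,\epsilon)=O(n^{2^{-j-1}})$. If $\epsilon>\epsilon_\infty$, then $\tilde N(n,\epsilon)=O(1)$.

(c) If $r<\infty$ and $\epsilon<1/(s+1)$, then $N(n,\epsilon)$ and $\tilde N(n,\epsilon)$ are both $\Theta(n^{2^{-r}})$.

The proof is in Appendix A.

*Remark 3.* We do not determine the leading constant at fixed $\epsilon$. For deterministic decoders outside the scope of Theorem 2(c), we determine the constant only to within a factor of two.

## VI. An Example

Let $k=s=1$ and let $Z=X_1$ be a uniform bit. The following cases are immediate from the definitions.

- If $Y$ is independent of $X_1$, then $r=0$.
- If $Y$ is the output of a binary symmetric channel with crossover probability in $(0,1/2)$, then $r=1$.
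- If $Y$ is the output of an erasure channel with erasure probability in $(0,1)$, then $r=\infty$, but $Z$ is not letterwise decodable.
- If $Y=X_1$, then $Z$ is letterwise decodable.

All remaining depths appear for $k=2$, $\mathbb A=\{\varnothing,\{1\},\{2\}\}$ and $S_A=X_A$. Fix $K\ge2$. Let $\mathcal X_1=\mathcal X_2=\{0,\dots,K\}$ and $\mathcal Y=\{p_1,q_1,\dots,p_K,q_K\}$. Let $(X_1,X_2,Y)$ be uniform on the $5K-1$ triples
$$\begin{gathered}(i,0,p_i),\quad(i,0,q_i),\quad(0,i,p_i),\quad(0,i,q_i)\qquad(1\le i\le K),\\ (i,0,p_{i-1})\qquad(2\le i\le K).\end{gathered}$$

**Claim 4.** For $1\le r\le K$, the target $Z=\mathbb 1\{X_1=r\}$ has depth $r$. For $K=r=2$, in the regime of Theorem 1,
$$N(n,\epsilon)=(1+o(1))\Big(\frac{128}{3}\,nL^3\Big)^{1/4}.$$

The mechanism is as follows. If either user replaces $i$ by $0$, the decoder sees $(0,0,p_i)$ and $(0,0,q_i)$ about equally often, and these letters do not reveal who lied. If user 1 replaces $i+1$ by $0$, it also creates an excess of $(0,0,p_i)$ over $(0,0,q_i)$. This excess is hidden only while it is comparable to the fluctuations of those two counts. The proof is in Appendix C.

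## VII. Proof of Theorem 2

Suppose $(U,\hat Z)\sim QV$ under $J$. By the chain rule, $\min_WD(J\|PWV)$ is attained at $W=J_{B|S_A}$ and equals
$$\mathrm{cost}_A(J):=D(J_{S_A}\|P_{S_A})+D(J_{\omega|S_AB}\|P_{\omega|S_A}\,|\,J_{S_AB})+I_J(\hat Z;\omega|U).\tag{6}$$
This is continuous in $J$.

A set $A$ occurs in $\mathcal J(Q,V,\theta)$ if and only if $A\in\mathbb A(Q,\theta)$. One direction is data processing. For the other, take
$$J=PWV\cdot\frac{Q(u)}{\mu_A^W(u)},\qquad\text{for which}\quad D(J\|PWV)=D(Q\|\mu_A^W).\tag{7}$$
Hence the maximum in (4) is over a non-empty compact set. The supremum is over a non-empty set, since the honest view law $P_U$ is admissible.

**Lemma 5.** $\Delta$ is non-decreasing, and $\Delta(\tau\theta)\ge\tau\Delta(\theta)$ for $0\le\tau\le1$. If $Z$ is not letterwise decodable, then $\Delta(\theta)\ge c\min(\theta,1)$.

*Proof.* Both $\mathbb A(Q,\theta)$ and $\mathcal J(Q,V,\theta)$ grow with $\theta$, which gives monotonicity.

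Let $W^{\rm id}$ be the truthful channel and $Q_\tau=\tau Q+(1-\tau)P_U$. Mix each $W$ with $W^{\rm id}$ in the same proportions. Joint convexity of divergence gives $\mathbb A(Q,\theta)\subseteq\mathbb A(Q_\tau,\tau\theta)$. It also shows that
$$(A,J)\in\mathcal J(Q,V,\theta)\ \Longrightarrow\ (A,\ \tau J+(1-\tau)PW^{\rm id}V)\in\mathcal J(Q_\tau,V,\tau\theta).$$
This proves the second assertion.

Finally, let $u$ violate Definition 2, and let $Q$ be the point mass at $u$. Every $(A,\omega,b)$ producing $u$ gives a law $J$ concentrated on $(\omega,b)$, of cost $\log(1/P(\omega))$. At least two values of $z$ can be produced with $u$, and for any $V$ one of them has $V(z|u)\le1/2$. Thus $\Delta(C)\ge1/2$, and the first two assertions finish the proof. ∎

In particular, $n\Delta(L/n)\ge c\ell$. Also, changing $\theta$ by a factor $1+O(\rho)$ changes $\Delta(\theta)$ by a factor $1+O(\rho)$.

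### A. Converse

Put $\eta=\ell^{-1/2}$ and $\theta=(1-C_0\rho)L/n$, where $C_0$ will be large. Take $\ell$ large enough that $C_0\rho\le1/2$. Choose an admissible $Q$ in (4) whose value is at least $(1-\eta)\Delta(\theta)$.

*A short list of attacks.* Given a channel $V$, round its entries down to multiples of $\eta/|\mathcal Z|$ and normalize the rows. The resulting channel $V'$ satisfies $V\ge(1-\eta)V'$ and takes at most $\ell^C$ values.

For each $V'$, fix $(A,J')\in\mathcal J(Q,V',\theta)$ with $J'(\hat Z\ne Z)\ge(1-\eta)\Delta(\theta)$, and let $W=J'_{B|S_A}$. If $V$ rounds to $V'$, write $V=(1-\eta)V'+\eta V''$ for a channel $V''$, and put
$$J=(1-\eta)J'+\eta\,J'_{\omega B}V''.$$
Then $(U,\hat Z)\sim QV$ under $J$, and $J(\hat Z\ne Z)\ge(1-\eta)^2\Delta(\theta)$. Moreover,
$$D(J\|PWV)\le\theta,\qquad J\le C\sqrt\ell\;PWV.\tag{8}$$
The first bound follows from convexity. For the second, note that $J(\omega,b)\le W(b|S_A(\omega))$. Also, $J(\hat z|\omega,b)=V(\hat z|u)$ if $V'(\hat z|u)=0$, while $V(\hat z|u)\ge\eta/|\mathcal Z|$ otherwise. We have now associated a triple $(A,W,J)$ with every $V$.

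We also associate a triple with every user $i$. Choose $A\in\mathbb A(Q,\theta)$ with $i\notin A$. Let $V$ be the channel that always outputs a fixed letter $z_0$. Take any $J$ with $(A,J)\in\mathcal J(Q,V,\theta)$, and let $W=J_{B|S_A}$. Again (8) holds.

Altogether these triples involve at most $\ell^C$ memoryless attacks $(A,W)$.

*An auxiliary experiment.* Fix a randomized decoder. Draw $U^n\sim Q^n$, and let $O$ be the decoder's output.

- If $O$ is a user, take that user's triple and put $\hat Z^n=(z_0,\dots,z_0)$.
- If $O=\hat Z^n$ is an estimate, take the triple of the conditional type $V$ of $\hat Z^n$ given $U^n$. The rows of $V$ for absent letters are point masses at $z_0$.

Now draw $\omega_t\sim J(\cdot|U_t,\hat Z_t)$ independently, and let $B_t$ be the $A$-coordinates of $U_t$.

Let $\mathbb Q$ be the resulting law of $(U^n,O,\omega^n)$, and let $\mathbb P_{A,W}$ be its law under the attack $(A,W)$. The decoder's transition probabilities cancel in their ratio. Hence, at each outcome of the experiment and for the triple selected there,
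$$\frac{\mathbb Q}{\mathbb P_{A,W}}=\exp\sum_{t=1}^n\psi(\omega_t,B_t,\hat Z_t),\qquad\psi=\log\frac{J}{PWV}.\tag{9}$$

*Concentration.* By the inequalities of Chebyshev and Markov, with probability at least $0.9$ every $u$ satisfies
$$|M(u)-nQ(u)|\le C\sqrt{nQ(u)},\qquad M(u)\le CnQ(u).$$
Condition on such a $U^n$ and on $O$. Let $\chi$ be any function on the support of $J$. The sum $\sum_t\chi(\omega_t,B_t,\hat Z_t)$ has mean $\sum_uM(u)\,\mathbb E_J[\chi|U=u]$. By Cauchy–Schwarz, this is within $C\sqrt{n\mathbb E_J\chi^2}$ of $n\mathbb E_J\chi$. The variance is at most $Cn\mathbb E_J\chi^2$. Hence, with conditional probability at least $0.9$,
$$\Big|\sum_t\chi(\omega_t,B_t,\hat Z_t)-n\mathbb E_J\chi\Big|\le C\sqrt{n\mathbb E_J\chi^2}.\tag{10}$$

The ratio $x\log^2x/\varphi(x,1)$ is bounded on $(0,e^2]$ and is at most $2\log x$ for $x\ge e^2$. Thus (8) gives $\mathbb E_J\psi^2\le C\theta\log\ell$.

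Apply (10) to $\psi$ and to $\mathbb 1\{\hat Z\ne Z\}$, and recall that $n\Delta(\theta)\ge c\ell$. With $\mathbb Q$-probability at least $1/2$, both of the following hold.

- The exponent in (9) is at most $n\theta+C\sqrt{L\log\ell}$.
- The output is a user outside $A$, or an estimate with at least $(1-C\eta)n\Delta(\theta)$ errors.

Suppose the budget is smaller than $(1-C\eta)n\Delta(\theta)$. Split this event according to the selected attack and use (9). Some attack on the list then causes failure with probability at least
$$\tfrac12\,\ell^{-C}\exp\big(-L+C_0\rho L-C\sqrt{L\log\ell}\big).$$
Since $\rho L\ge\sqrt{L\log\ell}\ge\log\ell$, this exceeds $\epsilon$ when $C_0$ is large. With Lemma 5, this proves the lower bound in (a).

### B. Achievability

**Lemma 6.** Consider any attack by $A$. Given $(\omega^n,B^n)$, draw $\hat Z_t\sim V(\cdot|U_t)$ independently, where $V$ may depend on $U^n$. The joint type $\hat J$ of $(\omega^n,B^n,\hat Z^n)$ satisfies
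$$\mathbb P\big(n\,\mathrm{cost}_A(\hat J)>x\big)\le(2x)^Ce^{1-x}\qquad(x\ge1).$$

*Proof.* Let $\hat p$ be the type of $m$ independent draws from a p.m.f. $p$ on $d$ letters. For $0\le\beta<1$,
$$\mathbb E\,e^{\beta mD(\hat p\|p)}\le\Big(\frac2{1-\beta}\Big)^{d-1}.\tag{11}$$
A sharper bound is proved in [11]. To see (11) for $d=2$, integrate the Chernoff bound $\mathbb P(mD(\hat p\|p)>x)\le2e^{-x}$. For larger $d$, condition on the count of one letter and use the chain rule and induction.

The third term of (6) is at most $D(\hat J_{\hat Z|\omega B}\|V\,|\,\hat J_{\omega B})$. Given $(\omega^n,B^n)$, this bound times $n$ is a sum of boundedly many independent variables of the form $mD(\hat p\|p)$.

Given $(S_A^n,B^n)$, the $\omega_t$ are independent with laws $P(\cdot|S_{A,t})$, whatever the attack. So under this conditioning, $n$ times the second term is also such a sum. The same holds unconditionally for the first term.

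Taking the three expectations in turn gives $\mathbb E\,e^{\beta n\,\mathrm{cost}_A(\hat J)}\le(2/(1-\beta))^C$. Apply Markov's inequality with $\beta=1-1/x$. ∎

Let $\theta=(L+C_1\sqrt L)/n$, with $C_1$ so large that the bound of Lemma 6 at $x=n\theta$ is at most $\epsilon/4$.

*Decoder.* Let $Q$ be the type of $U^n$. If $\mathbb A(Q,\theta)$ is empty, output a fixed sequence. If its members share a user, name the smallest such user. Otherwise choose $V$ within $1/n$ of the infimum in (4). Draw $\hat Z_t\sim V(\cdot|U_t)$ independently, and repeat the whole draw until the counts of $(U_t,\hat Z_t)$ satisfy
$$M(u,z)\le M(u)V(z|u)+C\sqrt{M(u)V(z|u)}\quad\text{for all }u,z.\tag{12}$$
Output $\hat Z^n$.

*Proof of (a).* By Chebyshev's inequality, each draw satisfies (12) with probability at least $1/2$. The repetition therefore at most doubles the probability of any event. So $\mathrm{cost}_A(\hat J)\le\theta$ except with probability $\epsilon/2$, where we take $\hat Z^n$ constant if no draw is made.

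On this event $A\in\mathbb A(Q,\theta)$, so no honest user is named. Suppose an estimate is produced, with $E$ errors.

Obtain $J$ from $\hat J$ by processing $\hat Z$ as follows. Given $(u,\hat z)$, keep $\hat z$ with probability $\min\{1,M(u)V(\hat z|u)/M(u,\hat z)\}$. Otherwise, redraw it with probabilities proportional to $(M(u)V(\cdot|u)-M(u,\cdot))_+$. Then $(U,\hat Z)\sim QV$ under $J$, and $\mathrm{cost}_A(J)\le\mathrm{cost}_A(\hat J)$ by data processing. Thus $(A,J)\in\mathcal J(Q,V,\theta)$.

By (12), the redrawing probability in the cell $(u,\hat z)$ is at most $C/\sqrt{M(u,\hat z)}$. A cell containing $E'$ errors therefore loses at most $C\sqrt{E'}$ of them. Hence
$$E-C\sqrt E\le nJ(\hat Z\ne Z)\le n\Delta(\theta)+1.$$
By Lemma 5, $E\le(1+C\ell^{-1/2})\,n\Delta(L/n)$. ∎

*Proof of (b).* In place of the random draw, output $\hat Z_t=g(U_t)$, where $g(u)$ maximizes $V(\cdot|u)$. Except with probability $\epsilon/4$, the first two terms of (6) for $\hat J$ sum to at most $\theta$. Call this event $\mathcal G$. It does not depend on the output.

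On $\mathcal G$, no honest user is named. If an estimate is produced, then $(A,\hat J_{\omega B}V)\in\mathcal J(Q,V,\theta)$, so
$$\sum_t\big(1-V(Z_t|U_t)\big)\le n\Delta(\theta)+1.\tag{13}$$
Now use $\mathbb 1\{g(u)\ne z\}\le2(1-V(z|u))$. ∎

*Proof of (c).* Form a deterministic decoder by sampling the randomized decoder's output once for each $u^n$, independently. By (5), each $A$ falls into at least one of the following two cases.

Suppose $Z$ is a function of $H_A$. Under attacks by $A$ we then have $Z_t=g_A(U_t)$ for a fixed function $g_A$, so the number of errors is $\sum_u\sum_{z\ne g_A(u)}M(u,z)$. On $\mathcal G$, (12) and (13) bound it by $(1+C\ell^{-1/2})n\Delta(\theta)$. This holds for every sampled decoder.

Suppose instead that $H_A$ is not a function of $S_A$. Choose $a\in\mathcal S_A$ such that $H_A$ is non-constant given $S_A=a$. Except with probability $e^{-cn}$, the letter $a$ occurs at least $nP_{S_A}(a)/2$ times in $S_A^n$.

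Fix such a value of $S_A^n$ and any value of $B^n$. Every view then has conditional probability $p(u^n)\le e^{-cn}$. The conditional failure probability of the sampled decoder is $\sum_{u^n}p(u^n)F_{u^n}$, where the $F_{u^n}\in[0,1]$ are independent over the sampling. By Hoeffding's inequality, it exceeds its mean by $e^{-cn/4}$ with probability at most $\exp(-2e^{cn/2})$.

There are only exponentially many choices of $(A,S_A^n,B^n)$. For large $n$, some sampled decoder therefore fails with probability at most $\epsilon/2+e^{-c'n}$ under all these attacks, for some $c'>0$. This is at most $\epsilon$ when $L\le c'n/2$.

It remains to check (5) when $r\ge1$. Suppose $H_A$ is a function of $S_A$. The adversary can then draw $B$ from $P_{X_A|H_A}$, which gives the view law $P_U$. This attack belongs to $\mathcal W_0$ for the family $\{\varnothing,A\}$. If $H_A(\omega)=H_A(\omega')$, it produces the honest view of $\omega$ from both $\omega$ and $\omega'$. There is no conflict at level $0$, so $Z(\omega)=Z(\omega')$. ∎

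## VIII. Proof of Theorem 1

Suppose $Z$ is letterwise decodable. If the sets that can produce some observed letter share a user, the decoder names that user. Otherwise every observed letter determines $Z_t$. Hence $N(n,0)=0$.

Assume from now on that $Z$ is not letterwise decodable. By Theorem 2, it suffices to show that $\Delta(\theta)/\theta_r\to\kappa\in(0,\infty)$ as $\theta\downarrow0$.

### A. Nearly indistinguishable attacks

Call $w\in\mathcal W$ *$\theta$-close* if some $Q$ satisfies $D(Q\|\mu_A^w)\le\theta$ for all $A\in\mathcal I$. For a measure $\nu$ on $\mathcal U\times\mathcal Z$, let
$$\mathsf b(\nu)=\min_{g:\,\mathcal U\to\mathcal Z}\ \sum_u\sum_{z\ne g(u)}\nu(u,z).$$
Let $\Gamma(\theta)$ be the maximum of $\mathsf b(\sum_A\lambda_A\mu_A^w)$ over non-intersecting $\mathcal I$, p.m.f.s $\lambda$ on $\mathcal I$, and $\theta$-close $w$.

**Lemma 7.** $|\sqrt{\Delta(\theta)}-\sqrt{\Gamma(\theta)}|\le\sqrt\theta$.

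*Proof.* Fix $Q$ and $V$. By (2), (7) and data processing, the square root of the maximum in (4) is within $\sqrt\theta$ of the square root of
$$\max\{PWV(\hat Z\ne Z):\ A\in\mathbb A,\ D(Q\|\mu_A^W)\le\theta\}.$$
For each $A\in\mathbb A(Q,\theta)$, the admissible laws $\mu_A^W$ form a compact convex set. The convex hull of these sets consists of the mixtures $\sum_A\lambda_A\mu_A^{W_A}$. By the minimax theorem, the minimum over $V$ of the displayed quantity is the maximum of $\mathsf b$ on this hull. Now take the supremum over admissible $Q$. ∎

We use Hoffman's bound [8]: if a finite system of linear equations and inequalities is feasible, the distance from any point to its solution set is at most a constant times the largest violation of a constraint at that point. The constant depends only on the system.

**Lemma 8.** Let $0<\theta\le1$ and let $w$ be $\theta$-close. Then $\mathrm{dist}(w,\mathcal W_j)\le C\theta_{j+1}$ for $0\le j\le\infty$.

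*Proof.* Put $d_j=\mathrm{dist}(w,\mathcal W_j)$ and $d_{-1}=1$. If $u\notin\mathcal U_{j-1}$, then $\mu_A^w(u)\le Cd_{j-1}$ for every $A\in\mathcal I$. By (2), $|\sqrt{\mu_A^w(u)}-\sqrt{\mu_{A'}^w(u)}|\le2\sqrt\theta$. Hence
$$|\mu_A^w(u)-\mu_{A'}^w(u)|\le C\sqrt{\theta d_{j-1}}\qquad(u\notin\mathcal U_{j-1}).$$
The set $\mathcal W_j$ contains the truthful tuple $w^{\rm id}$, so Hoffman's bound gives $d_j\le C\sqrt{\theta d_{j-1}}$. One constant $C\ge1$ serves for all $j$, since only finitely many systems occur.

Induction gives $d_j\le C^2\theta_{j+1}$. For large $j$ we have $d_j=d_{j-1}=d_\infty$, so $d_\infty\le C^2\theta$. ∎

Suppose $\mathcal I$ has no conflict at level $j$. Then $\bigcup_A\mathcal R_{A,j}$ is the graph of a function, which makes no error under any tuple in $\mathcal W_j$. By Lemma 8, every $\theta$-close $w$ satisfies
$$\mathsf b\Big(\sum_A\lambda_A\mu_A^w\Big)\le C\theta_{j+1}.\tag{14}$$

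### B. The extreme depths

If $r=\infty$, then (14) and Lemma 7 give $\Delta(\theta)\le C\theta$. By Lemma 5, $\Delta(\theta)/\theta$ is positive and non-increasing. It therefore converges to
$$\kappa=\sup_{\theta>0}\Delta(\theta)/\theta\in(0,\infty).$$

If $r=0$, take $\kappa=\Gamma(0)$. Any limit of $\theta$-close tuples as $\theta\to0$ lies in $\mathcal W_0$, by (2). Compactness gives $\Gamma(\theta)\to\kappa$, and Lemma 7 gives $\Delta(\theta)\to\kappa$. To see that $\kappa>0$, take a family with a conflict at level $0$, uniform $\lambda$, and a point of maximal support in the convex set $\mathcal W_0$.

### C. The constant at finite positive depth

Let $1\le r<\infty$, and fix $\mathcal I$ with $r(\mathcal I)=r$.

Call a coordinate $e=(A,a,b)$ of $w$ a *move*, so that $w(e)=W_A(b|a)$. The *level* of a move is the least $j$ such that $w(e)>0$ for some $w\in\mathcal W_j$. The level of a letter $u$ is the least $j$ with $u\in\mathcal U_j$. Either may be infinite. Let $\bar w^j\in\mathcal W_j$ have maximal support.

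Let $g:\mathcal U_{r-1}\to\mathcal Z$ be the function with graph $\bigcup_A\mathcal R_{A,r-1}$. Extend $\mu_A^w$ linearly to all real vectors $w$ by (3). Two consequences of the definitions will be used repeatedly.

- If $u$ has level $j$, then $\mu_A^w(u)$ depends only on moves of level at least $j$.
- If $(u,z)$ is not on the graph of $g$, then $\mu_A^w(u,z)$ depends only on moves of level at least $r$.

Consider vectors $w^0,\dots,w^r$ and a function $h:\mathcal U_{r-1}\to\mathbb R$ satisfying the following constraints.

(i) $w^0\in\mathcal W_0$.

(ii) For $1\le j\le r$, all row sums $\sum_bw^j(A,a,b)$ vanish. The vector $w^j$ is non-negative on moves of level $j$, zero on moves of higher level, and balanced outside $\mathcal U_{j-1}$.

(iii) For every $A\in\mathcal I$,
$$\sum_{j=0}^{r-1}\ \sum_{u\in\mathcal U_j\setminus\mathcal U_{j-1}}\frac{\big(\mu_A^{w^{j+1}}(u)-h(u)\big)^2}{2\,\mu_A^{w^j}(u)}\le1,$$
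where $0/0=0$ and $x/0=\infty$ for $x>0$.

The denominators are non-negative, and the feasible set is convex. Define
$$\kappa=\sup\ \min_{\tilde g}\ \sum_{A\in\mathcal I}\lambda_A\sum_u\sum_{z\ne\tilde g(u)}\mu_A^{w^r}(u,z).\tag{15}$$
The supremum is over families with $r(\mathcal I)=r$, p.m.f.s $\lambda$ on $\mathcal I$, and feasible points. The minimum is over extensions $\tilde g:\mathcal U\to\mathcal Z$ of $g$.

Since $\theta=o(\theta_r)$, Lemma 7 and the next lemma complete the proof of Theorem 1.

**Lemma 9.** $\Gamma(\theta)/\theta_r\to\kappa$ as $\theta\downarrow0$, and $0<\kappa<\infty$.

*Proof. Lower bound.* Call a feasible point *positive* if, for each $0\le j\le r$, the vector $w^j$ is strictly positive on the moves of level $j$. For small $\tau>0$, one such point is
$$w^0=\bar w^0,\qquad w^j=\tau(\bar w^j-w^{\rm id})\quad(1\le j\le r),\qquad h=0,$$
because the sum in (iii) is then $O(\tau)$.

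There is a conflict at level $r$, so the graph of every $\tilde g$ misses a pair in some $\mathcal R_{A,r}$. With uniform $\lambda$, this point therefore has positive objective, and $\kappa>0$. Mixing with this point also shows that the supremum in (15) may be restricted to positive points.

Take a positive point and put $w=\sum_{j=0}^r\theta_jw^j$. On a move of level $j\le r$, the leading term is $\theta_jw^j(e)>0$. On all other moves $w$ vanishes. The row sums are one, so $w\in\mathcal W$ for small $\theta$.

Define
$$Q'(u)=\begin{cases}\theta_j\mu_A^{w^j}(u)+\theta_{j+1}h(u),&u\text{ of level }j<r,\\ \theta_r\mu_A^{w^r}(u),&u\text{ of level }r,\\ 0,&\text{otherwise.}\end{cases}$$
By balance this does not depend on $A$. For small $\theta$ it is positive on $\mathcal U_r$.

Outside $\mathcal U_{r-1}$ we have $Q'(u)=\mu_A^w(u)$. At a letter of level $j<r$,
$$\mu_A^w(u)=\theta_j\big(\mu_A^{w^j}(u)+o(1)\big),\qquad\mu_A^w(u)-Q'(u)=\theta_{j+1}\big(\mu_A^{w^{j+1}}(u)-h(u)+o(1)\big).$$
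Since $\theta_{j+1}^2=\theta\theta_j$, constraint (iii) gives $\sum_u\varphi(Q'(u),\mu_A^w(u))\le(1+o(1))\theta$.

Let $\sigma=\sum_uQ'(u)$, which tends to $1$, and let $Q=Q'/\sigma$. The sum just bounded equals $\sigma D(Q\|\mu_A^w)+\varphi(\sigma,1)$. Hence $w$ is $(1+o(1))\theta$-close.

For $u\in\mathcal U_{r-1}$, the pair $(u,g(u))$ has mass of order at least $\theta_{r-1}$ under each $\mu_A^w$. Every pair off the graph of $g$ has mass exactly $\theta_r\mu_A^{w^r}(u,z)$. So for small $\theta$, the minimizer in $\mathsf b(\sum_A\lambda_A\mu_A^w)$ extends $g$, and the minimum is $\theta_r$ times the objective in (15).

It follows that $\liminf\Gamma((1+\delta)\theta)/\theta_r\ge\kappa$ for every $\delta>0$. Rescaling $\theta$ and letting $\delta\to0$ gives $\liminf\Gamma(\theta)/\theta_r\ge\kappa$. By (14) with $j=r-1$, $\kappa$ is finite.

*Upper bound.* Take a sequence $\theta\to0$ along which $\Gamma(\theta)/\theta_r$ tends to its limit superior, with maximizers $(\mathcal I,\lambda,w,Q)$. Passing to a subsequence, assume that $\mathcal I$ is fixed, $\lambda$ converges, and $w\to w^0\in\mathcal W_0$. If $r(\mathcal I)>r$, the limit is zero by (14). So assume $r(\mathcal I)=r$.

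By Lemma 8 and (2), moves $e$ and letters $u$ of level at least $j$ satisfy
$$w(e)=O(\theta_j),\qquad\mu_A^w(u)=O(\theta_j),\qquad\mu_A^w(u)-Q(u)=O(\theta_{j+1}).\tag{16}$$
We may therefore assume that $(\mu_A^w(u)-Q(u))/\theta_{j+1}$ converges to some $\delta_A(u)$ for each letter of level $j<r$.

For $1\le j\le r$, let $T_j$ be the linear map that records the following data of a vector $v$:

- its row sums;
- its values on moves of level at least $j$;
- the differences $\mu_A^v(u)-\mu_{A'}^v(u)$ at letters of level at least $j-1$.

The tuple $w^{\rm id}$ is balanced everywhere and supported on moves of level $0$. Hence $T_j\big((w-w^{\rm id})/\theta_j\big)$ is bounded, by (16). Pass to a subsequence on which it converges. The range of $T_j$ is closed, so the limit is $T_jw^j$ for some vector $w^j$. By (16), $w^j$ satisfies (ii).

For a letter of level $j<r$, put $h(u)=\mu_A^{w^{j+1}}(u)-\delta_A(u)$. This does not depend on $A$, because $T_{j+1}$ records the differences at $u$. Both $\mu_A^w(u)/\theta_j$ and $Q(u)/\theta_j$ tend to $\mu_A^{w^j}(u)$. By (1),
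$$1\ge\frac{D(Q\|\mu_A^w)}\theta\ge\sum_{j=0}^{r-1}\ \sum_{u\in\mathcal U_j\setminus\mathcal U_{j-1}}\frac{\big((\mu_A^w(u)-Q(u))/\theta_{j+1}\big)^2}{2\max(\mu_A^w(u),Q(u))/\theta_j}.$$
Lower semicontinuity of $x^2/y$ now gives (iii).

Finally, for every extension $\tilde g$ of $g$,
$$\frac{\Gamma(\theta)}{\theta_r}\le\sum_A\lambda_A\sum_u\sum_{z\ne\tilde g(u)}\frac{\mu_A^w(u,z)}{\theta_r}.$$
Only moves of level at least $r$ contribute, so the right side converges to the corresponding term of (15). The limit superior is thus at most $\kappa$. ∎

## Appendix A. Proof of Theorem 3

### A. Converse

Fix a family $\mathcal I$ attaining $\epsilon_j$, and let $\bar w^i\in\mathcal W_i$ have maximal support. Put $\theta=\tau/n$ for a small constant $\tau>0$, and
$$w=\Big(1-\sum_{i=1}^j\theta_i\Big)\bar w^0+\sum_{i=1}^j\theta_i\bar w^i.$$
For large $n$ this lies in $\mathcal W$ and produces only letters of $\mathcal U_j$.

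Let $u\in\mathcal U_i\setminus\mathcal U_{i-1}$ with $i\le j$. The tuples $\bar w^0,\dots,\bar w^i$ are balanced at $u$, and $\bar w^i$ gives it positive mass. Hence $\mu_A^w(u)\ge c\theta_i$ and $|\mu_A^w(u)-\mu_{A'}^w(u)|\le C\theta_{i+1}$ for all $A,A'\in\mathcal I$.

By (1), the divergence between any two of these single-letter view laws is at most $C\theta$. By Pinsker's inequality, the laws of $U^n$ are within total variation $C\sqrt\tau$ of one another.

Turn the decoder's output into a strategy for the game $(\mathcal I,j)$. A named user is kept. An estimate is replaced by the function $g$ for which $g(u)$ is a most frequent output among the positions with $U_t=u$.

Under any one of the attacks, this defines a mixed strategy, which loses to some $A\in\mathcal I$ with probability at least $\epsilon_j$. Under the attack by $A$ itself, the strategy therefore loses to $A$ with probability at least $\epsilon_j-C\sqrt\tau$.

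A losing user is a failure. If a function $g$ loses, there is a pair $(u,z)\in\mathcal R_{A,j}$ with $z\ne g(u)$. At least $M(u)/2$ positions then have $U_t=u$ and $\hat Z_t\ne z$.

With probability $1-o(1)$, we have $M(u)\ge n\mu_A^w(u)/2$ for all $u\in\mathcal U_j$. Given the view and the output, the $Z_t$ are independent, and at these positions they equal $z$ with probability $\mu_A^w(u,z)/\mu_A^w(u)$. The number of errors thus dominates a binomial variable with mean at least
$$n\mu_A^w(u,z)/4\ge cn\theta_j\to\infty.$$
This variable exceeds half its mean with probability $1-o(1)$. Choosing $\tau$ with $C\sqrt\tau<\epsilon_j-\epsilon$ proves (a).

### B. Achievability

Let $0\le j\le\infty$ and $\epsilon>\epsilon_j$. Choose a constant $x$ for which the bound of Lemma 6 is at most $\epsilon-\epsilon_j$, and put $\theta=x/n$. Use the decoder of Section VII-B with one change. When $\mathcal I=\mathbb A(Q,\theta)$ is non-intersecting, it plays an optimal mixed strategy of the game $(\mathcal I,j)$, applying any chosen function letter by letter.

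Let $\hat J$ be the type of $(\omega^n,B^n)$, and let $W_A=\hat J_{B|S_A}$. Except with probability $\epsilon-\epsilon_j$, we have $D(\hat J\|PW_A)\le\theta$. Then $A\in\mathcal I$, so any user common to $\mathcal I$ is malicious.

If $\mathcal I$ is non-intersecting, complete $W_A$ to a $\theta$-close tuple using the definition of $\mathbb A(Q,\theta)$. By Lemma 8 and (2), at most $Cn\theta_{j+1}$ positions have $(U_t,Z_t)\notin\mathcal R_{A,j}$. The strategy loses with probability at most $\epsilon_j$. When it does not lose, it names a malicious user or errs only at those positions. This proves (b).

For (c), the upper bound is trivial if $r=0$. If $r\ge1$, every game $(\mathcal I,r-1)$ has a pure strategy that never loses. The decoder above is then deterministic and gives $N=O(n^{2^{-r}})$.

For the lower bound in (c), take a family with a conflict at level $r$, say between $\mathcal R_{A,r}$ and $\mathcal R_{A',r}$. Select $A$, $A'$ and, for each user in $A\cap A'$, a member of the family that omits that user. This selects at most $s+1$ sets, because $|A\cap A'|\le s-1$ when $A\ne A'$. Every pure strategy loses to one of them. Hence $\epsilon_r\ge1/(s+1)$, and (a) applies. ∎

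## Appendix B. Proof of Remark 1

Viability in [1] can be restated as follows. Take a non-intersecting family $\mathcal I$. Take any joint law of a view and of one candidate source letter for each $A\in\mathcal I$, in which each candidate and the view are distributed as under some single-letter attack by $A$. Then $f$ must almost surely agree on all the candidates.

These joint laws are exactly the couplings, with a common view, of the attacks in a tuple $w\in\mathcal W_0$. If there is no conflict at level $0$, the view determines the value of $f$ on every candidate, so $f$ is viable.

Conversely, suppose $\mathcal I$ has a conflict at level $0$. Then $|\mathcal I|\ge2$, since the only non-intersecting singleton is $\{\varnothing\}$, for which $Z=f(U)$. Take $w\in\mathcal W_0$ of maximal support, and make the candidates conditionally independent given the view. At the conflicting letter, two of them give different values of $f$ with positive probability. So $f$ is not viable. ∎

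## Appendix C. Proof of Claim 4

We use the levels of Section VIII-C. By balance, a letter of finite level can be produced by every member of the family. Each user is omitted by some member. So a move $a\to b$ of user $i$ has finite level only if
$$\operatorname{supp}P_{Y|X_i=a}\subseteq\operatorname{supp}P_{Y|X_i=b}.$$
Considering the letters $q_1,\dots,q_K$ shows that $b=a$ or $b=0$.

If the family contains $\varnothing$, the letters $(0,0,y)$ are also excluded. Only truthful moves remain, and there is no conflict.

The only other non-intersecting family is $\{\{1\},\{2\}\}$. Let $x_i$ and $x_i'$ be the probabilities with which users 1 and 2 replace $i\ge1$ by $0$, and put $x_{K+1}=0$. Up to the factor $1/(5K-1)$, the differences $\mu^w_{\{1\}}(u)-\mu^w_{\{2\}}(u)$ are as follows.

| Letter $u$ | Difference |
|---|---|
| $(i,0,y)$ in the support | $-x_i$ |
| $(0,i,y)$ in the support | $x_i'$ |
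| $(0,0,q_i)$ | $x_i-x_i'$ |
| $(0,0,p_i)$ | $x_i+x_{i+1}-x_i'$ |

Thus $\mathcal W_0=\{w^{\rm id}\}$, and $\mathcal U_0$ is the support.

Suppose inductively that $\mathcal U_{j-1}$ consists of the support and the letters $(0,0,p_i),(0,0,q_i)$ with $i<j$, where $1\le j\le K$. Balance outside this set means that $x_j=x_j'$ and that $x_i=x_i'=0$ for $i>j$. So the moves $j\to0$ have level $j$, and $\mathcal U_j$ adds exactly the letters $(0,0,p_j)$ and $(0,0,q_j)$.

Below level $r$, we have $Z=1$ exactly when the first coordinate of the view is $r$. At level $r$, the letter $(0,0,q_r)$ arises with $Z=1$ from user 1 and with $Z=0$ from user 2. The depth is therefore $r$.

Now let $K=r=2$. In (15), balance forces $w^1$ to give both moves $1\to0$ the same weight $9\alpha$. It forces $w^2$ to give both moves $2\to0$ the same weight $9\beta$. Let $9\tau$ be the difference between the weights that $w^2$ gives to the moves $1\to0$ of users 1 and 2.

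The average of the two sums in (iii) is smallest when each $h(u)$ is the midpoint of the two values it is compared with. The two sums then coincide, and (iii) becomes
$$\frac92\alpha^2+\frac{\tau^2+(\tau+\beta)^2}{8\alpha}\le1.$$
The best choice is $\tau=-\beta/2$, which gives $\beta^2\le16\alpha(1-\tfrac92\alpha^2)$. The right side is largest at $\alpha^2=2/27$, where it equals $\tfrac{32}3\sqrt{2/27}$.

In the objective, the letter $(0,0,p_1)$ contributes $\lambda_1\beta$. Each of $(0,0,p_2)$ and $(0,0,q_2)$ contributes $\min(\lambda_1,\lambda_2)\beta$. The maximum over $\lambda$ is $3\beta/2$. Hence
$$\kappa^4=\Big(\frac32\Big)^4\Big(\frac{32}3\Big)^2\frac2{27}=\frac{128}3.\qquad∎$$
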